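\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\St}{\mathbb{S}_{\theta}}
\newcommand{\Kt}{\mathscr{K}_{\theta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OP}{\Lambda_p^{\phi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Capillary curvature images without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

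\begin{abstract}
We solve the capillary $L_p$-Minkowski problem for $-n<p<1$ and $\theta\in(0,\frac{\pi}{2}]$ with no symmetry assumption on the data. The solution is a convex $C^1$ hypersurface with contact angle exactly $\theta$. Away from at most one face, it is smooth and strictly convex up to its boundary. We show that this face cannot be avoided when $p>2-n$, and that the existence statement fails for every obtuse angle. The solution is a fixed point of a curvature image operator that balances a measure by adding a single atom on the boundary of the spherical cap.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$ and $d=n-1$. Points of $\bbR^n$ are written $x=(x',x_n)$, the last coordinate vector is $E_n$, and the boundary of $\bbR^n_+=\{x_n>0\}$ is identified with $\bbR^d$. The unit sphere $\bbS$ carries the measure $\sigma$ and the connection $\bar\nabla$. For a convex body $K$, we denote by $s_K$, $S_K$ and $V(K)$ its one-homogeneous support function, surface area measure and volume.

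Fix $\theta\in(0,\pi)$. A \emph{convex capillary hypersurface} is a compact $C^1$ hypersurface $\Sigma\subset\overline{\bbR^n_+}$ with boundary $\partial\Sigma=\Sigma\cap\bbR^d$, which together with $\bbR^d$ bounds a convex body $\widehat\Sigma$, and whose outer unit normal satisfies
\[
\ip{\nu}{E_n}=\cos\theta\quad\text{on }\partial\Sigma .
\]
Its Gauss image is $\St=\{u\in\bbS:u_n\geq\cos\theta\}$. This is a vertical translate of the capillary spherical cap $\mathcal{C}_\theta$, and we identify the two. The capillary support function of $\Sigma$ is then $s=s_{\widehat\Sigma}|_{\St}$.

Given $p<1$ and a positive function $\phi$ on $\St$, the capillary $L_p$-Minkowski problem asks for $\Sigma$ whose Gauss curvature, as a function of the normal, satisfies
\begin{equation}\label{problem}
\frac{s^{1-p}}{\mathcal{K}}=\phi .
\end{equation}
A solution is \emph{classical} if $s>0$ and $\Sigma$ is smooth with positive definite second fundamental form, up to the boundary. A \emph{generalized solution} is a convex capillary hypersurface with $0\in\widehat\Sigma$ and $s^{1-p}\,dS_{\widehat\Sigma}=\phi\,d\sigma$ on $\St$. In particular, a generalized solution is $C^1$ and has angle $\theta$ at every boundary point.

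Our starting point is the following result of Hu and Ivaki \cite{HI25}.

\begin{thm}[Even capillary $L_p$-Minkowski problem]\label{thm:HI}
If $\theta\in(0,\frac\pi2)$, $-n<p<1$ and $0<\phi\in C^\infty(\St)$ satisfies $\phi(-u',u_n)=\phi(u',u_n)$, then \eqref{problem} has a classical solution with the same symmetry.
\end{thm}

For closed hypersurfaces, existence in the range $-n<p<1$ does not require evenness; see Chou and Wang \cite{CW06} and Bianchi, B\"or\"oczky, Colesanti and Yang \cite{BBCY19}. However, when $p>2-n$ a solution may pass through the origin, and in high dimensions it need not be $C^1$ there \cite{BBC20}.

For acute contact angles, Mei, Wang and Weng treated $p=1$ in \cite{MWW25}. In \cite{MWW25b} they treated $p\geq n$, and also even data with $1<p<n$. Hu, Hu and Ivaki \cite{HHI25} used flows to handle even data for $p>-n$ and general data for $p>n$. Recently Ding, Li and Liu \cite{DLL26} removed evenness for $1<p<n$, in a class of weak solutions whose contact angle is at most $\theta$. For $p<1$ without symmetry, the closest result we know is that of Collins and Firester \cite{CF25} on free boundary Monge--Amp\`ere equations. Specialized to \eqref{problem}, it covers $-n<p<1-n$ and $\theta<\frac\pi2$, with $C^{1,\gamma}$ regularity at the boundary. Their hypotheses force the optimal position of the origin to lie in the interior of the base of $\widehat\Sigma$.

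We remove the evenness assumption in the whole range of Theorem~\ref{thm:HI}. Below, $O(n-1)$ acts on the variable $x'$.

\begin{thm}\label{thm:main}
Let $\theta\in(0,\frac\pi2]$ and $-n<p<1$, and let $\phi$ be a measurable function on $\St$ lying between two positive constants. Then \eqref{problem} has a generalized solution $\Sigma$ with the following properties.
\begin{enumerate}
\item The set $F=\{x\in\Sigma:\ip{x}{\nu(x)}=0\}$ is either empty or a single face of $\widehat\Sigma$. In the second case $0\in F\cap\partial\Sigma$, and the area of $F$ is $\frac{1}{\sin\theta}\big|\int_{\St}\phi s^{p-1}u'\,d\sigma\big|$.
\item If $\phi\in C^\infty(\St)$, then $\Sigma\setminus F$ is smooth with positive definite second fundamental form, up to $\partial\Sigma\setminus F$, and \eqref{problem} holds there pointwise.
\item If $\phi$ is invariant under a subgroup $G\subset O(n-1)$, then $\Sigma$ can be chosen $G$-invariant. For this choice, $F=\emptyset$ if $p\leq 2-n$ or if $G$ fixes no nonzero vector of $\bbR^{n-1}$.
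\end{enumerate}
\end{thm}

Theorem~\ref{thm:HI} is the case $G=\{\pm I\}$. Our second result shows that the face cannot be dispensed with, and that neither range can be enlarged.

\begin{thm}\label{thm:sharp}
In each of the following cases there is $0<\phi\in C^\infty(\St)$ with the stated property.
\begin{enumerate}
\item Let $\theta\leq\frac\pi2$ and $2-n<p<1$, and let $\omega\in\bbR^{n-1}$ be a unit vector. Then $\phi$ depends only on $\ip{u}{\omega}$, and every generalized solution has a face of positive area through the origin.
\item Let $\theta>\frac\pi2$ and $-n<p<1$. Then $\phi$ depends only on $u_n$, and there is no generalized solution.
\item Let $\theta<\frac\pi2$ and $p\leq -n$. Then $\phi$ depends only on $u_n$, and there is no generalized solution.
\end{enumerate}
\end{thm}

Together, the two theorems decide classical solvability for every angle and every symmetry group.

\begin{cor}
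Let $-n<p<1$, $\theta\in(0,\pi)$ and $G\subset O(n-1)$ a subgroup. Equation \eqref{problem} has a classical solution for every $G$-invariant $0<\phi\in C^\infty(\St)$ if and only if $\theta\leq\frac\pi2$ and, in addition, $p\leq2-n$ or $G$ fixes no nonzero vector of $\bbR^{n-1}$.
\end{cor}

We do not consider $p\leq-n$ when $\theta\geq\frac\pi2$, nor the optimal smoothness of $\Sigma$ along $F$.

The existence proof combines the max-min functional of \cite{CW06} with the curvature image method of \cite{Iva20,HI25}. Without symmetry, the optimal origin may lie on $\partial\Sigma$. The measure $\phi s^{p-1}\sigma$ then need not be balanced, and the usual curvature image is not defined. We observe that the defect is always cancelled by one atom, placed at a zero of $s$ on $\partial\St$, and that the resulting operator is still monotone. Since the singular part is a single atom, Caffarelli's localization argument \cite{Caf90a} can be carried out even at the origin. This yields the $C^1$ regularity and the contact angle.

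The face rules out a global $C^2$ estimate. For smoothness we therefore prove a Pogorelov-type estimate that is local at the boundary, and we use it in a localized form of the recursive inequality of \cite{HI25}. Theorem~\ref{thm:sharp} rests on a universal area bound and on integral identities of Kazdan--Warner type, which in the closed case go back to \cite{CW06}.

\section{Capillary curvature image operators}\label{sec:op}

In Sections \ref{sec:op}--\ref{sec:iter}, $\theta$, $p$ and $\phi$ are as in Theorem~\ref{thm:main}. For a unit vector $e\in\bbR^d$, put $e_\theta=(\sin\theta\,e,\cos\theta)\in\partial\St$.

Let $\Kt$ be the class of convex bodies $K$ with $\min_Kx_n=0$ and with $S_K$ concentrated on $\St\cup\{-E_n\}$. By the weak continuity of $S_K$, this class is closed under Hausdorff limits of positive volume. A convex body is the intersection of its supporting halfspaces at regular boundary points. Hence, for $K\in\Kt$,
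\begin{equation}\label{halfspaces}
K=\{x:\ x_n\geq0,\ \ip{x}{u}\leq s_K(u)\ \text{ for all }u\in\St\}.
\end{equation}
Let $\Omega=\Omega_K=K\cap\bbR^d$ be the base of $K$. Since $\cot\theta\,|u'|\leq u_n$ on $\St$, for $x\in K$ the ball in $\bbR^d$ with center $x'$ and radius $x_n\cot\theta$ lies in $\Omega$. Thus $\Omega$ is the orthogonal projection of $K$, and
\begin{equation}\label{base}
s_K(e_\theta)=\sin\theta\,s_\Omega(e).
\end{equation}
In particular, for $z\in\Omega$, we have $s_{K-z}>0$ on $\St$ if and only if $z\in\inte\Omega$. As $s_K(-E_n)=0$, Minkowski's inequality \cite[Thm.~7.2.1]{Sch14} reads
\begin{equation}\label{mink}
\frac1n\int_{\St}s_K\,dS_L\geq V(K)^{\frac1n}V(L)^{\frac dn},\qquad K,L\in\Kt,
\end{equation}
with equality if and only if $K$ and $L$ are homothetic.

\begin{defn}
Let $\Phi(t)=t^p/p$ for $p\neq0$ and $\Phi(t)=\log t$ for $p=0$. For $K\in\Kt$, set
\[
\cE(K)=\sup_{z\in\Omega_K}\int_{\St}\phi\,\Phi(s_{K-z})\,d\sigma .
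\]
\end{defn}

As a function of $z$, the integral is upper semicontinuous, finite in $\inte\Omega_K$, and strictly concave where it is finite. So the supremum is attained at exactly one point. We call $K$ \emph{centered} if this point is the origin. By concavity, the supremum may also be taken over $\inte\Omega_K$ only. It follows that $\cE$ is lower semicontinuous on $\Kt$.

\begin{lemma}\label{lem:balance}
Let $K\in\Kt$ be centered and $s=s_K$. Then $s^{p-1}\in L^1(\St)$. Moreover, there are $\beta\geq0$ and a unit vector $e\in\bbR^d$ with $\beta s(e_\theta)=0$ such that
\[
\mu_K:=\phi s^{p-1}\sigma+\beta\delta_{e_\theta}\qquad\text{satisfies}\qquad\int_{\St}u'\,d\mu_K=0 .
\]
\end{lemma}

\begin{proof}
Let $z\in\inte\Omega$, so that $s_z:=s_{K-z}>0$ on $\St$. As $t\downarrow0$, the integrable functions $t^{-1}\big(\Phi((1-t)s+ts_z)-\Phi(s)\big)$ increase almost everywhere to $s^{p-1}s_z-s^p$, understood as $+\infty$ where $s=0$. Their integrals against $\phi\sigma$ are nonpositive because $K$ is centered. Hence
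\[
\int_{\St}\phi s^{p-1}s_z\,d\sigma\leq\int_{\St}\phi s^p\,d\sigma<\infty .
\]
This gives $s^{p-1}\in L^1$. It also gives $\ip{b}{z}\leq0$ for all $z\in\Omega$, where $b=-\int\phi s^{p-1}u'\,d\sigma$. If $b=0$, take $\beta=0$. Otherwise take $e=b/|b|$ and $\beta=|b|/\sin\theta$. Then $s_\Omega(e)=0$, and $s(e_\theta)=0$ by \eqref{base}.
\end{proof}

The measure $\mu_K$ is uniquely determined by $K$. Furthermore, $\mu_K+(\int u_n\,d\mu_K)\delta_{-E_n}$ has barycenter zero and is not concentrated on a great subsphere. By Minkowski's existence and uniqueness theorem, the following definition makes sense.

\begin{defn}
The \emph{capillary curvature image} of a centered $K\in\Kt$ is the unique centered body $\OP K\in\Kt$ such that $V(\OP K)=V(K)$ and $S_{\OP K}=\gamma\mu_K$ on $\St$ for some $\gamma>0$.
\end{defn}

\begin{lemma}\label{lem:mono}
We have $\cE(\OP K)\leq\cE(K)$, with equality only if $\OP K=K$.
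\end{lemma}

\begin{proof}
Let $L=\OP K$. Using the concavity of $\Phi$, then $\beta s_K(e_\theta)=0\leq\beta s_L(e_\theta)$, and finally \eqref{mink}, we obtain
\begin{align*}
\cE(L)-\cE(K)&\leq\int_{\St}\phi s_K^{p-1}(s_L-s_K)\,d\sigma\leq\int_{\St}(s_L-s_K)\,d\mu_K\\
&=\frac1\gamma\Big(nV(L)-\int_{\St}s_K\,dS_L\Big)\leq0 .
\end{align*}
In the case of equality, $K$ and $L$ are homothetic, centered and of equal volume. Hence they coincide.
\end{proof}

To $K\in\Kt$ we attach the semi-axes $a_1,\dots,a_d$ of the John ellipsoid of $\Omega_K$ and the height $a_n=s_K(E_n)$. We use horizontal coordinates along the axes of this ellipsoid. By John's theorem, $V(K)$ is comparable to $a_1\cdots a_n$, and the width of $K$ in the $i$-th direction is comparable to $a_i$.

\begin{lemma}\label{lem:compact}
For every $K_0\in\Kt$, the bodies $K\in\Kt$ with $V(K)=1$ and $\cE(K)\leq\cE(K_0)$ have uniformly bounded diameter.
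\end{lemma}

\begin{proof}
Let $z$ be the center of the John ellipsoid. On $\St$ we have $s_{K-z}\geq a_i|u_i|$ for $i\leq d$, and $s_{K-z}\geq a_nu_n-d\sum_{i\leq d}a_i|u_i|$. So $s_{K-z}\geq c\max_{i\leq n}a_i|u_i|$. Let $R=a_j$ be the largest of the $a_i$. Put $\alpha_i=\frac{1-\eta}{n}+\eta\delta_{ij}$, where $\eta=\eta(n,p)\in(0,1)$ is so small that $p\alpha_i>-1$ for all $i$. Since $\sum\alpha_i=1$,
\[
s_{K-z}(u)\geq c\prod_{i}(a_i|u_i|)^{\alpha_i}\geq cR^{\eta}\prod_i|u_i|^{\alpha_i},
\]
and $\Phi(\prod|u_i|^{\alpha_i})$ is integrable on $\bbS$. If $p\geq0$, this gives $\cE(K)\to\infty$ as $R\to\infty$. If $p<0$, it gives $-CR^{p\eta}\leq\cE(K)\leq\cE(K_0)<0$. In both cases $R$ is bounded.
\end{proof}

\begin{prop}\label{prop:exist}
If $\phi$ is $G$-invariant, there is a $G$-invariant $K\in\Kt$ with $0\in K$ such that $s=s_K$ satisfies
\begin{equation}\label{weak}
S_K=\phi s^{p-1}\sigma+\beta\delta_{e_\theta}\quad\text{on }\St,\qquad\beta\geq0,\quad\beta s(e_\theta)=0 .
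\end{equation}
If $p\leq2-n$ or $G$ fixes no nonzero vector, then $s>0$ on $\St$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:compact} and lower semicontinuity, $\cE$ attains its minimum among the centered $G$-invariant bodies of volume one in $\Kt$. Here we use that centering preserves $G$-invariance, because the optimal point is unique. Let $K$ be a minimizer. By uniqueness, $\mu_K$ and $\OP K$ are $G$-invariant, so $\OP K=K$ by Lemma~\ref{lem:mono}. Since $p\neq n$, a dilation makes $\gamma=1$.

If $s(u_0)=0$, then $s(u)\leq C|u-u_0|$, and the integrability of $s^{p-1}$ forces $p>2-n$. If $G$ fixes no nonzero vector, then the centroid of $\Omega$ is the origin, and so $s>0$.
\end{proof}

\section{The contact angle}\label{sec:angle}

For a convex function $v$, let $Mv(E)=|\partial v(E)|$ be its Monge--Amp\`ere measure; see \cite{Fig17}. Suppose $v(y)=s_K(y+\kappa\omega)$ for $y\in\omega^\perp$, where $|\omega|=1$ and $\kappa>0$. Then $Mv$ corresponds to $\ip{u}{\omega}\,dS_K(u)$ under the radial projection $y\mapsto u=\frac{y+\kappa\omega}{|y+\kappa\omega|}$. We refer to this as a \emph{chart}.

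\begin{lemma}\label{lem:volume}
Let $v\geq0$ be convex on $\bbR^d$, and let $D$ be a bounded, open, convex set.
\begin{enumerate}
\item If $Mv\geq m\,dy$ in $D$, then $|D\cap\{v<t\}|\leq C(d)\,m^{-\frac12}t^{\frac d2}$.
\item If $Mv\geq mv^{p-1}dy$ in $D$ and $2-n<p<1$, then, with $C=C(n,p,m)$,
\[
|D\cap\{v<t\}|\leq Ct^{\frac{n-p}{2}},\qquad\int_{D\cap\{v<t\}}v^{p-1}\,dy\leq Ct^{\frac{n+p-2}{2}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is affinely invariant, so we may assume $B_1\subset D\cap\{v<t\}\subset B_d$. Then $\partial v(B_{1/2})\subset \overline{B_{2t}}$, which gives $m\leq Ct^d$. The first bound in (2) follows from (1) with $mt^{p-1}$ in place of $m$. The second follows by summing over the sets $\{2^{-j-1}t\leq v<2^{-j}t\}$, $j\geq0$.
\end{proof}

The next lemma is the argument of \cite{Caf90a}, in a form that allows unbounded densities.

\begin{lemma}\label{lem:local}
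Let $v\geq0$ be convex on $\bbR^d$, and let $y_0$ be an exposed point of $N=\{v=0\}$. Suppose that for some open ball $U$ centered at $y_0$ and all small $t>0$,
\begin{equation}\label{product}
|U\cap\{v<t\}|\cdot Mv(U\cap\{v<t\})\leq Ct^d .
\end{equation}
Then $N=\{y_0\}$.
\end{lemma}

\begin{proof}
Suppose not. We may take $y_0=0$ and $N\setminus\{0\}\subset\{y_1<0\}$. Choose $r>0$ so small that $N$ meets $\{y_1=-r\}$ and $v>0$ on $\partial U\cap\{y_1\geq-r\}$. For small $t$, the convex set $D_t=\{v<t(y_1+r)\}$ contains $0$ and lies in $U\cap\{v<Ct\}$. Moreover, $\inf_{D_t}y_1=-r$ and $\ep_t:=\sup_{D_t}y_1\to0$ as $t\to0$.

After an affine map that places $D_t$ between $B_1$ and $B_d$, the image of $0$ is within distance $C\ep_t/r$ of the boundary. Alexandrov's maximum principle, applied to $v-t(y_1+r)$, yields
\[
(tr)^d\leq C\frac{\ep_t}{r}|D_t|\,Mv(D_t)\leq C\frac{\ep_t}{r}t^d .
\]
This is false for small $t$.
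\end{proof}

When $\theta<\frac\pi2$, we put $\kappa=\cot\theta$ and let $B$ be the closed unit ball of $\bbR^d$. In the chart $v(y)=s_K(y,\kappa)$, the ball $B$ corresponds to $\St$. By \eqref{base}, $v=s_\Omega$ on $\{|y|\geq1\}$. Equation \eqref{weak} becomes
\begin{equation}\label{chart}
Mv=gv^{p-1}\mathbf{1}_B\,dy+\beta\cos\theta\,\delta_e\quad\text{on }\bbR^d,\qquad g=\kappa^2(|y|^2+\kappa^2)^{-\frac{n+p}{2}}\phi .
\end{equation}
For $x\in K$, define
\[
v_x(y)=v(y)-\ip{x}{(y,\kappa)}\geq0,\qquad N_x=\{v_x=0\}.
\]

\begin{prop}\label{prop:C1}
Let $K\in\Kt$ contain the origin and satisfy \eqref{weak}. Then $\Sigma=\overline{\partial K\cap\bbR^n_+}$ is a convex capillary hypersurface, and $s$ has at most one zero in $\St$, which lies on $\partial\St$. If $\theta<\frac\pi2$, then $v$ is strictly convex on $B$.
\end{prop}

\begin{proof}
Assume first that $\theta<\frac\pi2$.

\emph{Step 1. If $N_x\cap B$ contains two points, then for every unit vector $e$ the set $N_x$ has an exposed point in $B\setminus\{e\}$.}

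The recession cone of $N_x$ is $\Gamma=\{y:s_\Omega(y)=\ip{x'}{y}\}$. This cone contains no line, since $\Omega$ has interior points. The nonnegative function $v_x$ is affine on each radial ray outside $\inte B$, so all extreme points of $N_x$ lie in $B$.

Suppose the claim fails for $e$. Exposed points are dense among extreme points, so $e$ is the only extreme point and $N_x=e+\Gamma$; see \cite[Thms.~18.5, 18.6]{Roc70}. In particular $\Gamma\neq\{0\}$. For $|y|\geq1$ we have $0\leq v_x(y)=s_\Omega(y)-\ip{x'}{y}-\kappa x_n$. It follows that $x_n=0$ and that $N_x$ and $\Gamma$ agree on $\{|y|\geq1\}$. Thus $e\in\Gamma$, and every unit vector $e'$ on an extreme ray of $\Gamma$ lies in $e+\Gamma$. This forces $e'=e$. Hence $\Gamma=[0,\infty)e$ and $N_x\cap B=\{e\}$, a contradiction.

\emph{Step 2. For every $x\in K$, the set $N_x\cap B$ has at most one point.}

If it has two, then $N_x$ contains a point of $\inte B$. A homothety centered at that point, with ratio independent of $t$, maps $2B\cap\{v_x<t\}$ into $B\cap\{v_x<t\}$. Therefore
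\begin{equation}\label{compare}
|2B\cap\{v_x<t\}|\leq C|B\cap\{v_x<t\}| .
\end{equation}

Consider first $x=0$. Then $v$ has a zero in $B$, so $p>2-n$. Take an exposed point $y_0\in B\setminus\{e\}$ of $N_0$, with $e$ as in \eqref{chart}, and a ball $U\subset2B\setminus\{e\}$ centered at $y_0$. By \eqref{compare} and Lemma~\ref{lem:volume}(2), the left side of \eqref{product} is at most
\[
Ct^{\frac{n-p}{2}}\,t^{\frac{n+p-2}{2}}=Ct^d .
\]
This contradicts Lemma~\ref{lem:local}. So $v$ has at most one zero in $B$. If it has one, then $0\in\partial\Omega$, and the zero is the outer unit normal of $\Omega$ there. We may take $e$ to be this point.

For general $x$, take an exposed point $y_0\in B\setminus\{e\}$ of $N_x$. Since $v(y_0)>0$, we have $Mv_x\leq C\,dy$ near $y_0$. Also $Mv_x\geq c\,dy$ in $B$. Now \eqref{compare} and Lemma~\ref{lem:volume}(1) give \eqref{product} for $v_x$, which is again a contradiction.

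\emph{Step 3. Conclusion.}

If $v$ were affine on a segment in $B$, that segment would lie in some $N_x$. So $v$ is strictly convex on $B$, and the concave function
\[
w(x')=\frac1\kappa\min_{y\in B}\big(v(y)-\ip{x'}{y}\big)
\]
is $C^1$ on $\bbR^d$, with $Dw(x')=-y/\kappa$ for the unique minimizer $y$. By \eqref{halfspaces}, $K=\{0\leq x_n\leq w(x')\}$. At $x'\in\partial\Omega$ we have $w=0$, and the minimizer is an outer unit normal of $\Omega$. Hence $|Dw|=\tan\theta$ on $\partial\Omega$, as required.

Now let $\theta=\frac\pi2$. The union $\widetilde K$ of $K$ and its reflection in $\bbR^d$ is convex. With $\phi$ and $s$ extended evenly in $u_n$, it satisfies $S_{\widetilde K}=\phi s^{p-1}\sigma+2\beta\delta_{e}$ on $\bbS$. For $x\in\partial\widetilde K$, choose a chart in which the normal cone at $x$ is represented by a compact convex set. If this set is not a point, it has at least two exposed points. Step 2 then applies, first to $x=0$ and then to every $x$, and \eqref{compare} is not needed. So $\partial\widetilde K$ is $C^1$. By symmetry it meets $\bbR^d$ orthogonally, and the only possible zero of $s$ is the horizontal normal at the origin.
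\end{proof}

\section{An iterative scheme}\label{sec:iter}

We now turn to smoothness at the boundary. Until the proof of Theorem~\ref{thm:main}, let $\theta<\frac\pi2$. We use \cite[Thm.~1.1(1)]{MWW25b} with exponent $n+1$, written in the chart above. It states that for every $0<f\in C^\infty(B)$ there is a smooth, strictly convex capillary hypersurface whose support function $q=s(\cdot,\kappa)$ solves
\begin{equation}\label{aux}
\det D^2q=fq^n,\quad q>0,\quad D^2q>0\quad\text{in }B,\qquad\ip{y}{Dq}=q\quad\text{on }\partial B .
\end{equation}
We write $q=Q[f]$. The set $Dq(B)$ is the base of the enclosed body, so $|Dq|\leq\max_Bq$ by \eqref{base}.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item $\|\log Q[f_1]-\log Q[f_2]\|_\infty\leq\|\log f_1-\log f_2\|_\infty$.
\item Let $K\in\Kt$ with $v=s_K(\cdot,\kappa)>0$ on $B$, and suppose $\mu:=v^{-n}Mv\geq c\,dy$ on $B$. If $f_i\geq c'>0$ are smooth and $f_i\,dy\to\mu$ weakly on $B$, then $Q[f_i]\to v$ uniformly.
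\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q_i=Q[f_i]$ and $a=\max q_1/q_2$. At a maximum point, the nonnegative function $aq_2-q_1$ vanishes. So does its gradient, by the boundary condition if the point is on $\partial B$. Hence $D^2q_1\leq aD^2q_2$ there, and \eqref{aux} gives $a\leq f_2/f_1$. Now exchange the indices.

(2) Let $K_i$ be the body associated with $q_i=Q[f_i]$, and let $R_i=\max_{K_i}|x|$. Put
\[
I=\int_Bv^{n+1}d\mu=n\kappa V(K),\qquad I_i=\int_Bq_i^{n+1}f_i\,dy=n\kappa V(K_i).
\]
Since $q_i\geq\max\{0,\ip{x}{(y,\kappa)}\}$ for each $x\in K_i$, we have $cR_i^{n+1}\leq I_i\leq CR_i^n$. So along a subsequence $q_i\to q$ uniformly, and $I_i\to J=\int q^{n+1}d\mu$. By \eqref{mink} and H\"older's inequality,
\[
I^{\frac1n}I_i^{\frac dn}\leq\int_Bvq_i^nf_i\,dy\leq(I+o(1))^{\frac1{n+1}}I_i^{\frac n{n+1}} ,
\]
and therefore $J\geq I$. Exchanging the roles of the two bodies and passing to the limit, we get
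\[
J^{\frac1n}I^{\frac dn}\leq\int_Bqv^n\,d\mu\leq J^{\frac1{n+1}}I^{\frac n{n+1}} .
\]
Thus $J=I$, and equality in H\"older's inequality gives $q=v$.
\end{proof}

In the next lemma, the interior computation is Pogorelov's. The boundary identities are of the kind used in \cite{LTU86,MWW25,HIS25}. The estimate can be localized because the cut-off $\eta$ satisfies the same boundary condition as $q$.

\begin{lemma}\label{lem:pog}
Let $q\in C^4(B)$ satisfy $D^2q>0$, $A^{-1}\leq q\leq A$ and $|Dq|\leq A$ in $B$, and $\ip{y}{Dq}=q$ on $\partial B$. Let $|z|\leq A$, $\eta=(\ip{z}{y}-q)_+$ and $\psi=\log\det D^2q$. Suppose that $|D\psi|\leq A$ and $\eta^2D^2\psi\geq-\Theta I$ on $\{\eta>0\}$, where $\Theta\geq1$. Then
\[
\eta\,|D^2q|\leq C(n,A)\sqrt\Theta\quad\text{in }B .
\]
\end{lemma}

\begin{proof}
Put $b=(1+A)z$, so that $\ip{b}{y}\geq q+1$ on $\{\eta>0\}$. Consider a maximum point, over $y\in\{\eta>0\}$ and $|\xi|=1$, of
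\[
W=\log\eta+\log q_{\xi\xi}+\tfrac12|Dq-b|^2 .
\]
It suffices to bound $\eta q_{\xi\xi}$ at this point. Choose coordinates in which $D^2q$ is diagonal there, with eigenvalues $\la_i$.

Suppose the point is interior, with $\xi$ the first coordinate vector. Then
\begin{equation}\label{critical}
0=W_i=\frac{\eta_i}{\eta}+\frac{q_{11i}}{\la_1}+(q_i-b_i)\la_i .
\end{equation}
We use $\sum_iq_{kii}/\la_i=\psi_k$ and $\sum_iq_{11ii}/\la_i=\psi_{11}+\sum_{i,j}q_{1ij}^2/(\la_i\la_j)$ to obtain
\[
0\geq\sum_i\frac{W_{ii}}{\la_i}\geq-\frac d\eta-\frac{\eta_1^2}{\eta^2\la_1}+\frac{\psi_{11}}{\la_1}+\sum_{i>1}\frac1{\la_i}\Big(\frac{q_{11i}^2}{\la_1^2}-\frac{\eta_i^2}{\eta^2}\Big)+\la_1+\ip{Dq-b}{D\psi}.
\]
By \eqref{critical}, the sum over $i>1$ is at least $\sum_{i>1}2\eta_i(q_i-b_i)/\eta\geq-C/\eta$. Multiplying by $\eta^2\la_1$ gives $(\eta\la_1)^2\leq C\eta\la_1+C\Theta$.

Suppose now that $y\in\partial B$. Differentiating the boundary condition tangentially shows that $y$ is an eigenvector of $D^2q$. Denote this direction by $r$, and the tangential eigendirections by $\alpha$. A second tangential differentiation gives
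\[
q_{\alpha\alpha r}=\la_r-\la_\alpha .
\]
Moreover, $\eta_r=\eta$ and $\partial_r\frac12|Dq-b|^2=\la_r(q-\ip{b}{y})\leq-\la_r$. We may take $\xi$ to be tangential or radial. In the first case,
\[
0\leq W_r\leq1+\frac{\la_r-\la_\alpha}{\la_\alpha}-\la_r=\la_r\Big(\frac1{\la_\alpha}-1\Big),
\]
so $\la_\alpha\leq1$. In the second case,
\[
0\leq W_r\leq1+\psi_r-\sum_\alpha\frac{\la_r-\la_\alpha}{\la_\alpha}-\la_r\leq d+A-\la_r .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:smooth}
Let $\phi$ be smooth, and let $K$ be as in Proposition~\ref{prop:C1}. Suppose $y_0\in\partial B$ and $v(y_0)>0$. Near $y_0$, the function $v|_B$ is smooth up to the boundary, $D^2v>0$, and $\ip{y}{Dv}=v$ on $\partial B$.
\end{prop}

\begin{proof}
Fix $z_0\in\inte\Omega$, and put $\bar v=v_{z_0}>0$ and $\mu=\bar v^{-n}Mv$. Let $U$ be a closed ball centered at $y_0$ on which $v>0$. By \eqref{chart}, on $U\cap B$ the measure $\mu$ has density $e^{\Psi(y,\bar v(y))}$, where
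\[
\Psi(y,t)=\log g(y)+(p-1)\log(t+\ip{z_0}{y})-n\log t .
\]
This function is smooth near the graph of $\bar v$ over $U\cap B$. Let $0\leq\chi\leq1$ be smooth, supported in $\inte U$, and equal to $1$ on a neighborhood $U'$ of $y_0$.

Choose $x_0\in\partial\Omega$ with outer normal $y_0$. By Proposition~\ref{prop:C1}, $y_0$ is the only zero of $v_{x_0}$ in $B$. So there is $\tau>0$ with $v_{x_0}\geq2\tau$ on $B\setminus U'$. For $z=x_0-z_0+\tau y_0$, the function
\begin{equation}\label{cutoff}
\ip{z}{y}-\bar v=\tau\ip{y_0}{y}-v_{x_0}
\end{equation}
equals $\tau$ at $y_0$ and is at most $-\tau$ on $B\setminus U'$.

Let $k$ be a large integer and $\ep=2^{-2^k}$. The constants below do not depend on $k$. Approximating $\mu$ and using Lemma~\ref{lem:approx}(2), we find $0<f\in C^\infty(B)$ with
\[
|Q[f]-\bar v|\leq\ep\ \text{ on }B,\qquad|\log f-\Psi(y,\bar v)|\leq\ep\ \text{ on }B\cap\operatorname{supp}\chi .
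\]
Let $q_0$ be a mollification at scale $\ep$ of $\bar v$, which is Lipschitz on $\bbR^d$. Then $|q_0-\bar v|\leq C\ep$, $|Dq_0|\leq C$ and $|D^2q_0|\leq C/\ep$. For $0\leq j\leq k$, define
\[
q_{j+1}=Q[f_j],\qquad\log f_j=\chi\Psi(y,q_j)+(1-\chi)\log f .
\]
By Lemma~\ref{lem:approx}(1), $\|q_{j+1}-\bar v\|_\infty\leq C(\|q_j-\bar v\|_\infty+\ep)$ as long as the right side is small. By induction, for large $k$ the iteration is well defined, and
\begin{equation}\label{close}
\|q_j-\bar v\|_\infty\leq C^{k+2}\ep=o(\sqrt\ep),\qquad0\leq j\leq k+1 .
\end{equation}
In particular, $C^{-1}\leq q_j\leq C$ and $|Dq_j|\leq C$.

Put
\[
\eta_j=\big((1-j\sqrt\ep)\ip{z}{y}-q_j\big)_+,\qquad\Theta_j=1+\max_B\eta_j|D^2q_j| .
\]
By \eqref{cutoff} and \eqref{close}, for large $k$ we have $\{\eta_j>0\}\subset U'$, and $\eta_j\geq\tau/2$ on a fixed neighborhood $U''$ of $y_0$ in $B$. Also $\eta_{j+1}\leq\eta_j$, by \eqref{close} and because $\ip{z}{y}\geq C^{-1}$ where $\eta_{j+1}>0$. On $\{\eta_{j+1}>0\}$,
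\begin{equation}\label{step}
\psi:=\log\det D^2q_{j+1}=\Psi(y,q_j)+n\log q_{j+1}.
\end{equation}
Since $q_{j+1}$ is convex, we get $|D\psi|\leq C$ and $D^2\psi\geq-C(1+|D^2q_j|)I$ there. Lemma~\ref{lem:pog} now gives the recursive inequality
\[
\Theta_{j+1}\leq C\sqrt{\Theta_j},\qquad\text{and hence}\qquad\Theta_j\leq C^2\,\Theta_0^{2^{-j}} .
\]
As $\Theta_0\leq C2^{2^k}$, both $\Theta_k$ and $\Theta_{k+1}$ are bounded independently of $k$.

Consequently, on $U''$, equation \eqref{step} with $j=k$ is concave and uniformly elliptic, and its right side is bounded in $C^2$. For such equations with a smooth linear oblique boundary condition, there is a local $C^{2,\alpha}$ estimate up to the boundary \cite{LT86,LZ18}. Thus $q_{k+1}$ is bounded in $C^{2,\alpha}$ on a fixed neighborhood of $y_0$ in $B$. Letting $k\to\infty$, we see from \eqref{close} that $v$ is $C^{2,\alpha}$ there and satisfies the equation and the boundary condition classically. Schauder theory gives smoothness.
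\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ from Proposition~\ref{prop:exist}. By Proposition~\ref{prop:C1} and \eqref{weak}, $\Sigma$ is a generalized solution. The set $F$ is empty if $s>0$. Otherwise it is the face whose normal is the unique zero $e_\theta$ of $s$. Its area is $\beta$, which is determined by $\int u'\,dS_K=0$. This proves (1) and (3).

For (2), recall from \cite{Caf90b} that a strictly convex function whose Monge--Amp\`ere measure has a positive, locally H\"older density is locally $C^{2,\alpha}$. If $\theta<\frac\pi2$, this result, Schauder theory and Proposition~\ref{prop:smooth} show that $v$ is smooth with $D^2v>0$ on $B\cap\{v>0\}$. By the boundary condition, $v$ is differentiable at these points as a function on $\bbR^d$. Hence $\Sigma\setminus F$ is parametrized by
\[
y\mapsto\big(Dv,\ \kappa^{-1}(v-\ip{y}{Dv})\big),\qquad y\in B\cap\{v>0\},
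\]
and (2) follows.

If $\theta=\frac\pi2$, the even extension of $\phi$ is Lipschitz, and $s_{\widetilde K}$ is strictly convex in every chart. So $s_{\widetilde K}$ is locally $C^{2,\alpha}$ on $\bbS\cap\{s>0\}$. By symmetry it satisfies the Neumann condition on the equator. Schauder theory on the hemisphere gives smoothness up to the equator.
\end{proof}

\section{Nonexistence}

Let $\theta\in(0,\pi)$, $p<1$ and $0<\phi\in C^\infty(\St)$. Let $\Sigma$ be a generalized solution, $K=\widehat\Sigma$, $V=V(K)$ and $S=S_K|_{\St}$. Since $\Sigma$ is $C^1$, the function $s$ vanishes only if $0\in\partial\Sigma$, and then only at the normal there. Hence \eqref{weak} holds. As in Proposition~\ref{prop:exist}, $s>0$ if $p\leq2-n$.

The divergence theorem gives
\begin{equation}\label{div}
\int_\Sigma x_i\nu_i=V\quad(1\leq i\leq n),\qquad\int_{\St}s\,dS=nV .
\end{equation}
For almost every $u$, the point of $\Sigma$ with normal $u$ is $x=su+\bar\nabla s$. Writing $u_n=\cos\rho$, we have $x_n=s\cos\rho-s_\rho\sin\rho\geq0$. Therefore
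\begin{equation}\label{meridian}
s/\sin\rho\ \text{ is nonincreasing along each meridian of }\St .
\end{equation}

Suppose $p\neq0$ and $s>0$ on $\bbS_\vartheta$, where $\vartheta\leq\theta$. We integrate by parts, using $\dv(\sin\rho\cos\rho\,\partial_\rho)=n\cos^2\rho-1$, and obtain
\begin{equation}\label{KW}
\begin{split}
p\int_{\bbS_\vartheta}\Big(x_nu_n-\frac sn\Big)dS={}&\int_{\bbS_\vartheta}s^p\Big(\phi_\rho\sin\rho\cos\rho+\Big(1+\frac pn\Big)(n\cos^2\rho-1)\phi\Big)d\sigma\\
&-\sin\vartheta\cos\vartheta\int_{\partial\bbS_\vartheta}\phi s^p .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Take $\phi=u_n^{-(n+p)}$ and $\vartheta=\theta$. The left side of \eqref{KW} vanishes by \eqref{div}. The large bracket on the right equals $(n+p)(1-\frac1n)\phi\leq0$, and the boundary term is negative. This is a contradiction.
\end{proof}

Parts (1) and (2) use the same family of data. In case (1), $\omega$ is the given vector. In case (2), put $\omega=-E_n$. Let $3\ep=\max_{\St}\ip{u}{\omega}>0$. Fix a smooth function $\zeta:\bbR\to[0,1]$ that vanishes on $(-\infty,\ep]$ and equals $1$ on $[2\ep,\infty)$. Set
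\[
\phi_k(u)=e^{k\zeta(\ip{u}{\omega})},\qquad P=\St\cap\{\ip{u}{\omega}\leq\ep\},\qquad P'=\St\cap\{\ip{u}{\omega}\geq2\ep\}.
\]
Suppose that for arbitrarily large $k$ there is a generalized solution with $\phi=\phi_k$, and with $\beta=0$ in case (1). We shall derive a contradiction. All constants are independent of $k$.

\begin{lemma}\label{lem:area}
If $p>2-n$, then $S(\St)+V\leq C$. Consequently, $p<0$.
\end{lemma}

\begin{proof}
In both cases $S=s^{p-1}\sigma$ on $P$. Cover $P$ by finitely many spherically convex subsets of $\St$ of small diameter. Since $\phi_k\geq1$, we may apply Lemma~\ref{lem:volume}(2) with $t=1$ in a chart for each of them. Together with $s^{p-1}\leq1$ on $\{s\geq1\}$, this gives $S(P)\leq C$.

Next, $\int\ip{u}{\omega}\,dS\leq0$. Indeed, this integral is zero in case (1), and it is minus the area of the base in case (2). Hence $\ep S(\St\setminus P)\leq S(P)$, and so $S(\St)\leq C$. The base has area at most $S(\St)$, so $V\leq C$ by the isoperimetric inequality.

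If $0\leq p<1$, then $1\leq s^p+s^{p-1}$. This gives $e^k\sigma(P')\leq nV+S(\St)\leq C$, which is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
By Lemma~\ref{lem:area}, we have $2-n<p<0$ and $\int_{P'}s^{p-1}d\sigma\leq Ce^{-k}$. For the lengths $a_i$ of Section~\ref{sec:op}, it follows that $\max a_i\geq ce^{k/(1-p)}$. On the other hand, $V\leq C$ gives $\min a_i\leq C$. So there is a set $I$ of $m$ indices, $1\leq m<n$, such that
\begin{equation}\label{gap}
\max_{i\notin I}a_i\leq Ce^{-ck}\min_{i\in I}a_i .
\end{equation}
If $\theta<\frac\pi2$, then $\Omega$ contains a ball of radius $a_n\cot\theta$, and hence $n\notin I$ for large $k$.

Let $\Pi$ be the projection onto the coordinates in $I$, and let $t=|\Pi u|$. Consider the vector field on $\St$ given by
\[
\xi=\Pi u-t^2u+\frac{\cos\theta}{\sin^2\theta}\,t^2(E_n-u_nu).
\]
It is tangent to $\partial\St$. Moreover, $|\xi|\leq Ct$ and $\dv\xi=m+O(t)$. Since $0\leq x_n\cos\theta\leq x_nu_n$, we also have
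\[
\big|\ip{\xi}{\bar\nabla s}-\ip{\Pi u}{x}\big|\leq Ct^2(s+x_nu_n).
\]
Let $\chi=\chi(t)$ equal $1$ for $t\leq k^{-4}$, vanish for $t\geq k^{-2}$, and be affine in $\log t$ in between. Then
\[
|\ip{\xi}{\bar\nabla\chi}|\leq\frac{C}{\log k},\qquad\chi|\ip{\xi}{\bar\nabla\log\phi_k}|\leq\frac Ck .
\]
As $s$ is Lipschitz and $s^{p-1}\in L^1$, we have $s^p\in W^{1,1}(\St)$. The divergence theorem for $\chi\phi_ks^p\xi$, together with \eqref{div}, gives
\begin{equation}\label{inner}
\int\chi\ip{\Pi u}{x}\,dS=\frac m{|p|}\int\chi s\,dS+o(V)\qquad\text{as }k\to\infty .
\end{equation}

On $K$ we have $|x_i|\leq Ca_i$. By Cauchy's projection formula, $\int|u_i|\,dS\leq CV/a_i$. Using $1-\chi\leq k^4t$ and \eqref{gap}, we find
\begin{equation}\label{outer}
\int(1-\chi)\big|s-\ip{\Pi u}{x}\big|\,dS\leq Ck^4\max_{i\notin I}a_i\int t\,dS\leq Ck^4e^{-ck}V=o(V).
\end{equation}
Combining \eqref{div}, \eqref{inner} and \eqref{outer}, we arrive at
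\[
mV=\int\Big(\frac m{|p|}\chi+1-\chi\Big)s\,dS+o(V)\geq nV\min\Big\{\frac m{|p|},1\Big\}+o(V).
\]
This is impossible, since $|p|<n$ and $m<n$. Hence, for large $k$, every generalized solution has $\beta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
By Lemma~\ref{lem:area}, two cases remain: $-n<p<0$, and $(n,p)=(2,0)$.

Let $-n<p<0$. On the closed upper hemisphere we have $\phi_k=1$ and $s>0$. On the rest of $\St$, the normals satisfy $x_n\nu_n\leq0$. By \eqref{div} and \eqref{KW} with $\vartheta=\frac\pi2$,
\[
\frac{e^k}{n}\int_{P'}s^p\,d\sigma\leq\int_{\bbS_{\pi/2}}\Big(x_nu_n-\frac sn\Big)dS=\Big(\frac1p+\frac1n\Big)\int_{\bbS_{\pi/2}}(n\cos^2\rho-1)s^p\,d\sigma .
\]
Since $\frac1p+\frac1n<0$, the right side is at most $C\int_{\{0\leq\cos\rho\leq n^{-1/2}\}}s^p\,d\sigma$. By \eqref{meridian}, this is at most $C\int_{P'}s^p\,d\sigma$. Hence $e^k\leq C$, a contradiction.

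Finally, let $n=2$ and $p=0$. Then $s>0$ is a smooth solution of $s''+s=\phi_k/s$. On each of the two meridians, $\frac{d}{d\rho}x_2=-\phi_kr$, where $r=\sin\rho/s$ is nondecreasing by \eqref{meridian}. Let $H=x_2(0)$ be the height of $K$. For large $k$,
\[
x_2(\tfrac\pi2)\geq r(\tfrac\pi2)\int_{\pi/2}^{\theta}\phi_k\,d\rho\geq\frac\pi2\,r(\tfrac\pi2)\geq H-x_2(\tfrac\pi2).
\]
So both points with horizontal normal have height at least $H/2$. The triangle they form with the origin therefore has area at least $\frac H4\big(s(E_1)+s(-E_1)\big)\geq\frac V4$. This triangle lies in the cone from the origin over the arc with normals in $\bbS_{\pi/2}$. That cone has area $\frac12\int_{\bbS_{\pi/2}}\phi_k\,d\sigma=\frac\pi2$. Thus $V\leq2\pi$, whereas $2V=\int\phi_k\,d\sigma\to\infty$.
\end{proof}

\end{document}
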